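# Rigidity of Poisson processes under affine groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a group of volume preserving affine maps of $\mathbb R^d$ which contains the translations, and whose linear part is unbounded and strongly irreducible. We determine all $G$-invariant couplings of a homogeneous Poisson process with a point process of finite intensity. Up to mixtures, one can only keep points by independent coin tosses and add an independent process. It follows that the Poisson process admits no nontrivial equivariant operation, that it is a prime $G$-system, and that its intensity is an isomorphism invariant. We also show that an ergodic $G$-system is either disjoint from the Poisson process or has a Poisson factor, and that every factor map onto it from an ergodic Poisson suspension comes from a map of the underlying spaces. Analogous results hold for countable groups such as $\mathrm{SL}_2(\mathbb Z)\ltimes\mathbb Z^2$. The proof compares a spectral gap with the entropy of a sparse sample of the points.

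## 1. Introduction

A homogeneous Poisson process on $\mathbb R^d$ keeps its law under every map that preserves Lebesgue measure. As long as only isometries have to be respected, a great deal can be built from it:

- *Thinnings.* A deterministic rule can select a subset which is a Poisson process of lower intensity (Ball [1]; Holroyd, Lyons and Soo [10]).
- *Allocations and matchings.* Space can be divided equally among the points [9], and two independent copies can be matched [11].
- *Isomorphisms.* Any two intensities give isomorphic dynamical systems (Ornstein and Weiss [21]; Soo and Wilkens [24]).

Other symmetries behave differently. Evans [5] showed that no Poisson thinning commutes with a noncompact group of linear maps. Meyerovitch [20] showed that no thinning, allocation or matching commutes with a conservative ergodic transformation of an infinite measure space, and discussed the same problem for group actions. Each of these results excludes particular operations. The question behind them is which operations, deterministic or randomized, remain. We answer it for a large class of affine groups.

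A matrix group is *strongly irreducible* if it preserves no finite union of nonzero proper subspaces. We call a group $G=\Gamma\ltimes\Lambda$ of affine maps of $\mathbb R^d$ **admissible** if

- $\Gamma$ is an unbounded, strongly irreducible group of matrices of determinant $\pm1$, and
- either $\Lambda=\mathbb R^d$, or $\Lambda=\mathbb Z^d$ and $\Gamma\le \mathrm{GL}_d(\mathbb Z)$.

For $d\ge2$ one can take for $\Gamma$ any Zariski dense subgroup of $\mathrm{SL}_d(\mathbb R)$, for instance a nonabelian free subgroup of $\mathrm{SL}_2(\mathbb Z)$. The Poincaré group of Minkowski space of dimension at least three is also admissible.

In the next three theorems $G$ is admissible and $\Pi$ is a Poisson process on $\mathbb R^d$ of constant intensity $\lambda>0$. Our main result is the following.

**Theorem 1.1.** *Let $\Sigma$ be a point process of finite intensity such that the law of $(\Pi,\Sigma)$ is $G$-invariant. Then, conditionally on their densities, the three processes $\Pi\cap\Sigma$, $\Pi\setminus\Sigma$ and $\Sigma\setminus\Pi$ are independent, and the first two are homogeneous Poisson processes.*

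Thus every invariant coupling is a mixture of the obvious ones: keep each point of $\Pi$ independently with probability $p$, and add an invariant process independent of everything else. This has strong dynamical consequences.

**Theorem 1.2.**

(a) *Let $\Sigma$ be a $G$-equivariant function of $\Pi$ which is a point process of finite intensity. Then $\Sigma=\Sigma_0$ a.s. or $\Sigma=\Sigma_0\cup\Pi$ a.s., where $\Sigma_0$ is a nonrandom $G$-invariant set, necessarily empty if $\Lambda=\mathbb R^d$. In particular, different intensities give nonisomorphic $G$-systems.*

(b) *The $G$-system $\Pi$ is prime: every $G$-equivariant function of $\Pi$ is either constant or determines $\Pi$.*

(c) *An ergodic $G$-system is disjoint from $\Pi$ if and only if it has no Poisson process of positive constant intensity on $\mathbb R^d$ as a factor.*

The next theorem shows that $\Pi$ determines its base space among all measure preserving actions of $G$.

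**Theorem 1.3.** *Let $G$ act by measure preserving transformations on a standard nonatomic $\sigma$-finite space $(X,\mu)$, with ergodic Poisson suspension $Y$. Let $\Phi$ be a factor map from $Y$ onto $\Pi$. Then there are an invariant set $X_0\subset X$ and an equivariant map $\chi:X_0\to\mathbb R^d$, sending $\mu|_{X_0}$ to $\lambda$ times Lebesgue measure, such that $\Phi(Y)=\chi(Y\cap X_0)$ a.s. If $\Phi$ is an isomorphism, then $X_0$ is conull and $\chi$ is an isomorphism.*

We also obtain a classification for a linear group containing no translations.

**Theorem 1.4.** *Let $d\ge3$ and let $\Pi$ be a homogeneous Poisson process on $\mathbb R^d$. Let $\Sigma$ be an $\mathrm{SL}_d(\mathbb Z)$-equivariant function of $\Pi$ which is a point process, with intensity measure at most a constant times Lebesgue measure. Then $\Sigma=\bigcup_{c\in C}c\,\Pi$ a.s., for a nonrandom countable set $C\subset\mathbb R\setminus\{0\}$.*

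The closest earlier results concern specially constructed transformations. Parreau and Roy [22] obtained prime Poisson suspensions, nonisomorphic for different intensities, from a spectral hypothesis. Janvresse, Roy and de la Rue [12] determined the self-joinings of a Poisson suspension when all Cartesian powers of the base have as few invariant measures as possible, as for their example in [13]. Neither method applies here. The group $\mathbb Z^d$ acts on $\Pi$ as a Bernoulli shift, and the powers of $\mathbb R^d$ carry many singular $G$-invariant measures.

There are also many non-Poisson $G$-invariant point processes, such as random affine lattices [14] and limits of Farey fractions [18]. Frączyk and Machado [6] classified the affinely invariant random subsets of $\mathbb Z^d$ for $d\geq3$, and proposed a conjecture for $\mathbb R^d$. Theorem 1.1 needs no such classification. For the Lorentz group, Bombelli, Henson and Sorkin [2] proved that a Poisson process does not single out a direction. Mellick [19] applied Meyerovitch's theorem to ideal Poisson–Voronoi tessellations, and reproved it using the Mecke equation, which we also use.

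The idea of the proof is as follows. Suppose that the pair $(\Pi,\Sigma)$, seen from a point of $\Pi$, looks different than it does from a typical location. Averaging over $\Gamma$, one can detect the difference from a random fraction $t$ of the points, however small $t$ is. By a spectral gap, $n$ steps of averaging confine a fixed proportion of $\Pi$ to a set of exponentially small density. This costs an amount of information of order $n$ per unit volume, while the sample we used contains only order $tn$. A related comparison of information with large deviations is used by Gurel-Gurevich and Peled [8] to exclude translation equivariant Poisson thickening.

Section 2 contains background, and Section 3 proves Theorem 1.1. Theorems 1.2, 1.3 and 1.4 are deduced in Sections 4, 5 and 6. In Section 7 we show that strong irreducibility cannot be weakened to irreducibility.

## 2. Preliminaries

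Unless stated otherwise, $G=\Gamma\ltimes\Lambda$ is admissible.

### 2.1. Point processes and Palm measures

A *point process* on $\mathbb R^d$ is a random locally finite subset $\Sigma$. We write $\Sigma(A)$ for its number of points in $A$, and $|A|$ for Lebesgue measure. It has *finite intensity* if $\mathbb E\,\Sigma([0,1)^d)<\infty$. All Poisson processes on $\mathbb R^d$ below have constant intensity.

If $\Sigma$ is $\Lambda$-invariant with finite intensity, then its *density* $\lim_L\Sigma([-L,L]^d)/(2L)^d$ exists a.s. It is the conditional intensity given the $\Lambda$-invariant events. It is a $G$-invariant random variable, because $G$ normalizes $\Lambda$ and preserves volume.

We often condition a jointly invariant countable family of processes on countably many densities. The conditional laws are again $G$-invariant, since invariance can be tested on a countable dense subgroup. A Poisson member of the family keeps its law: it is ergodic under $\Lambda$, hence independent of every invariant event.

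Let $\Xi=(\Xi^m)_{m\in M}$ be a finite family of disjoint point processes, viewed as one process with marks in $M$. Suppose that it is invariant under $\Gamma\ltimes\mathbb R^d$ and has nonrandom finite densities $\theta_m$. If $\theta_m>0$, the *Palm measure* $\mathbb P_m$ is defined by
$$
\mathbb E\sum_{x\in\Xi^m}h(x,\Xi-x)=\theta_m\int\mathbb E_m\,h(x,\Xi)\,dx ,\qquad h\ge0. \tag{2.1}
$$
It is $\Gamma$-invariant. Under $\mathbb P_m$ we write $\Xi^!$ for $\Xi$ with the origin removed.

We use Mecke's characterization of the Poisson process [15, Theorem 4.1] in the following form. Let $M_0\subset M$. Suppose that for every $m\in M_0$ with $\theta_m>0$, the law of $\Xi^!$ under $\mathbb P_m$ is the law of $\Xi$ under $\mathbb P$. Then the $\Xi^m$, $m\in M_0$, are independent Poisson processes, jointly independent of $(\Xi^m)_{m\notin M_0}$. Indeed, (2.1) then gives the Mecke equation conditionally on the latter family.

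### 2.2. Factors, joinings and Poisson suspensions

A *$G$-system* is a standard probability space on which $G$ acts by measure preserving automorphisms. A *factor* is the image of a system under an equivariant measurable map. A *joining* of two systems is an invariant coupling. Two systems are *disjoint* if their only joining is the independent one.

The *Poisson suspension* of a measure preserving action on $(X,\mu)$ is the Poisson process of intensity $\mu$ with the induced action. It is ergodic if and only if $X$ has no invariant set of finite positive measure. See [23] for transformations; the proof by chaos expansion applies to any group.

### 2.3. A spectral gap

By Furstenberg's lemma [7], an unbounded strongly irreducible group of matrices of determinant $\pm1$ preserves no probability measure on projective space. This applies both to $\Gamma$ and to its transpose.

By compactness of the set of probability measures, there is a finite symmetric set $S\subset\Gamma$ such that neither $S$ nor its transpose preserves a probability measure on projective space. Fix such an $S$, and put
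$$
\Gamma_0=\langle S\rangle,\qquad \alpha=\max_{s\in S}\|s\|,\qquad \kappa=\tfrac12\delta_e+\tfrac1{2\#S}\sum_{s\in S}\delta_s,\qquad \kappa_n=\kappa^{*n}.
$$
Note that $\alpha>1$, since otherwise $S$ would consist of orthogonal matrices.

The following lemma is the classical argument for relative property (T); compare Burger [3].

**Lemma 2.1.** *There is $\rho\in(0,1)$ such that $\|\pi(\kappa)\|\le\rho$ for every unitary representation $\pi$ of $\Gamma_0\ltimes\mathbb R^d$ which is continuous on $\mathbb R^d$ and has no nonzero translation invariant vector.*

*Proof.* The operator $\pi(\kappa)$ is positive. If the lemma fails, there are such representations $\pi_j$ and unit vectors $v_j$ with $\|\pi_j(s)v_j-v_j\|\to0$ for all $s\in S$.

The spectral measure $\sigma_j$ of $v_j$ for the translations is a probability measure on $\mathbb R^d\setminus\{0\}$. The spectral measure of $\pi_j(s)v_j$ is the image of $\sigma_j$ under the inverse transpose of $s$. The two measures differ in total variation by at most $2\|\pi_j(s)v_j-v_j\|$. Hence any weak limit of the projections of $\sigma_j$ to projective space is invariant under the transpose of $S$, a contradiction. ∎

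**Lemma 2.2.**

(i) *There is no nonzero finite $\Gamma_0$-invariant measure on $\mathbb R^d\setminus\{0\}$.*

(ii) *A $G$-invariant measure $\nu$ on $\mathbb R^d\times\mathbb R^d$ with $\nu([0,1)^d\times\mathbb R^d)<\infty$ is carried by the diagonal.*

*Proof.* For (i), project to projective space.

For (ii), restrict $\nu$ to $F\times\mathbb R^d$, where $F=[0,1)^d$, and take its image under $(x,x')\mapsto x'-x$. By $\Lambda$-invariance, this finite measure does not change if $F$ is replaced by $\gamma F$ with $\gamma\in\Gamma$. (The two sets have equal volume, and if $\Lambda=\mathbb Z^d$ both are fundamental domains.) The image is therefore $\Gamma$-invariant, and by (i) it is carried by $\{0\}$. ∎

## 3. Triviality of invariant couplings

We prove a version of Theorem 1.1 for several processes. Given point processes $\Sigma_1,\dots,\Sigma_n$ and a nonempty set $m\subset\{1,\dots,n\}$, let $\Xi^m$ be the set of points that belong to $\Sigma_i$ exactly for $i\in m$.

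**Theorem 3.1.** *Let $\Sigma_1,\dots,\Sigma_n$ have finite intensity and a $G$-invariant joint law. Suppose that each of $\Sigma_1,\dots,\Sigma_k$ is a Poisson process, and let $M_0$ be the collection of sets $m$ that meet $\{1,\dots,k\}$. Conditionally on the densities of all the $\Xi^m$, the processes $\Xi^m$, $m\in M_0$, are independent Poisson processes, jointly independent of $(\Xi^m)_{m\notin M_0}$.*

Theorem 1.1 is the case $n=2$, $k=1$.

Until the end of the proof of Proposition 3.4, $\Xi$ is a marked process as in Section 2.1, invariant under $\Gamma\ltimes\mathbb R^d$ and with nonrandom densities. We fix a mark $m$ with $\theta_m>0$, and put $\bar\theta=\sum_j\theta_j$.

For $t\in(0,1)$, the *sample* $\Xi_t$ is obtained by retaining each point, with its mark, independently with probability $t$. Under $\mathbb P_m$ we sample from $\Xi^!$, so the origin is never retained.

The first lemma rests on the absence of equivariant summable weights, in the spirit of [20, Proposition 5.1].

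**Lemma 3.2.** *Under $\mathbb P_m$, every bounded $\Gamma_0$-invariant function $F$ of $(\Xi,\Xi_t)$ is a.s. a function of $\Xi$.*

*Proof.* For $y\in\Xi^!$, let $\varepsilon_y$ be the indicator that $y$ is retained, normalized to have mean zero and variance one. Given $\Xi$, expand
$$
F=\sum_T\widehat F(\Xi,T)\prod_{y\in T}\varepsilon_y ,
$$
where $T$ runs over finite subsets of $\Xi^!$. Put $w(\Xi,y)=\sum_{T\ni y}\widehat F(\Xi,T)^2/\#T$.

These weights are equivariant, and their sum over $y$ is $\operatorname{Var}(F\mid\Xi)$. So $\mathbb E_m\sum_yw(\Xi,y)\delta_y$ is a finite $\Gamma_0$-invariant measure on $\mathbb R^d\setminus\{0\}$. It vanishes by Lemma 2.2(i). ∎

We write $H$ for Shannon entropy.

**Lemma 3.3.** *Let $\Pi$ be a Poisson process of intensity $\lambda$. Let $\mathcal D$ be a discrete random variable on the same probability space, and let $W$ be a bounded Borel set determined by $\mathcal D$. Then for every $s>0$,*
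$$
s\,\mathbb E\,\Pi(W)\le H(\mathcal D)+\lambda e^s\,\mathbb E|W|.
$$

*Proof.* Consider a value of $\mathcal D$. Let $E$ be the event that it is taken, and $W_E$ the corresponding set. By Jensen's inequality,
$$
s\,\mathbb E[\Pi(W_E)\mid E]\le\log\frac{\mathbb E\,e^{s\Pi(W_E)}}{\mathbb P(E)}=\lambda(e^s-1)|W_E|+\log\frac1{\mathbb P(E)}.
$$
Now average over the values of $\mathcal D$. ∎

**Proposition 3.4.** *Suppose that $\Xi^m$ is contained in a Poisson process $\Pi$. Then the law of $\Xi^!$ under $\mathbb P_m$ is the law of $\Xi$ under $\mathbb P$.*

*Proof.* Let $f:\mathbb R^d\times M\to[0,1]$ be Lipschitz in its first variable, and zero outside the ball of radius $r$ about the origin. For a marked configuration $\omega$ and a complex number $u$, put
$$
\varphi_u(\omega)=\prod_{(y,j)\in\omega}\bigl(1-uf(y,j)\bigr).
$$
The expectations of the functions $\varphi_1$ determine the law of a process. So it suffices to show that $\mathbb E_m\varphi_1(\Xi^!)=\mathbb E\varphi_1(\Xi)$. Suppose that this fails for some $f$.

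*Step 1. The discrepancy is visible in every sample.*

Let $b_u(\Xi)$ be the conditional expectation of $\varphi_u(\Xi)$ given the translation invariant events. We compute it from a regular conditional distribution which is a translation invariant function of $\Xi$. Then $b_u$ is also defined $\mathbb P_m$-a.s. Since the density of $\Xi^m$ is nonrandom, (2.1) gives $\mathbb E_mb_u=\mathbb Eb_u=\mathbb E\varphi_u(\Xi)$.

Let $\mathcal J$ be the $\sigma$-algebra of $\Gamma_0$-invariant events under $\mathbb P_m$. Using a regular conditional distribution again, define
$$
\psi_u=\mathbb E_m\bigl[\varphi_u(\Xi^!)-b_u(\Xi)\bigm|\mathcal J\bigr].
$$
By assumption $\mathbb E_m\psi_1\ne0$, so
$$
a:=\tfrac12\,\mathbb P_m(\psi_1\ne0)>0 .
$$

On the disc $|u-1|<1$ we have $|1-uf|=|(1-f)+f(1-u)|\le1$. Hence $u\mapsto\psi_u$ is a.s. holomorphic on this disc. On the event $\psi_1\ne0$ it has only countably many zeros. By Fubini's theorem, $\mathbb P_m(\psi_u\neq0)\ge2a$ for almost every $u\in(0,1)$.

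Now fix $t\in(0,1)$. Choose $u\in(0,t)$ and $\eta>0$ such that
$$
\mathbb P_m(|\psi_u|>2\eta)\ge a. \tag{3.1}
$$
Put $\varphi=\varphi_{u/t}$. It takes values in $[0,1]$, and
$$
\mathbb E[\varphi(\Xi_t)\mid\Xi]=\varphi_u(\Xi),\qquad \mathbb E_m[\varphi(\Xi_t)\mid\Xi]=\varphi_u(\Xi^!). \tag{3.2}
$$
The numbers $a,\alpha,\rho$ do not depend on $t$. Below, the constants $C$ and the error terms $O(\cdot)$, $o(\cdot)$ may depend on $t,u,\eta$, and they refer to the limit $n\to\infty$.

*Step 2. A test for points of $\Xi^m$.*

For $z\in\mathbb R^d$ define
$$
\Phi_n(z)=\sum_\gamma\kappa_n(\gamma)\,\varphi\bigl(\gamma(\Xi_t-z)\bigr),\qquad \beta_n=\sum_\gamma\kappa_n(\gamma)\,b_u(\gamma\Xi).
$$
Since $b_u$ is translation invariant, $\Phi_n(z)-\beta_n$ is the $\kappa_n$-average of the function $F=\varphi(\Xi_t)-b_u(\Xi)$, centered at $z$.

Under $\mathbb P$, the averages of translates of $F$ over large cubes tend to zero in $L^2$. For $\varphi_u(\Xi)-b_u(\Xi)$ this is the mean ergodic theorem. For $\varphi(\Xi_t)-\varphi_u(\Xi)$ it holds because, given $\Xi$, its translates are bounded, centered by (3.2), and independent at distances larger than $2r$. So $F$ is orthogonal to the translation invariant functions of $(\Xi,\Xi_t)$. Lemma 2.1 now gives
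$$
\|\Phi_n(z)-\beta_n\|_{L^2(\mathbb P)}\le\rho^n\qquad\text{for every }z. \tag{3.3}
$$

Under $\mathbb P_m$, averaging with respect to $\kappa$ is a positive self-adjoint contraction of $L^2$. Its powers converge strongly to the projection onto the $\Gamma_0$-invariant functions. By Lemma 3.2 and (3.2), the projection of $F$ is $\psi_u$. Therefore
$$
\Phi_n(0)-\beta_n\longrightarrow\psi_u\qquad\text{in }L^2(\mathbb P_m). \tag{3.4}
$$

*Step 3. The test uses little information.*

Put
$$
\ell=\lceil(r+1)\alpha^n\rceil,\qquad V=[0,\ell)^d,\qquad V^+=[-\ell,2\ell)^d,\qquad \delta=1/\lceil\alpha^{2n}\rceil .
$$
Tile $V^+$ by cubes of side $\delta$. Let $\widehat\beta$ be a rounding of $\beta_n\in[0,1]$ to the nearest multiple of $\eta/2$. Let $\mathcal D$ consist of $\widehat\beta$ together with the number of points of $\Xi_t$ of each mark in each small cube.

There are $3^d\,\#M\,|V|\delta^{-d}$ such counts, each of mean at most $\mu_0=t\bar\theta\delta^d$. By comparison with the geometric distribution, a nonnegative integer valued variable of mean at most $\mu_0\le1$ has entropy at most $\mu_0(\log(1/\mu_0)+2)$. Hence
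$$
H(\mathcal D)\le K\,t\,n\,|V|+O(|V|),\qquad K=2d\,3^d\,\#M\,\bar\theta\log\alpha . \tag{3.5}
$$
The constant $K$ does not depend on $t$.

Move each point of $\Xi_t\cap V^+$ to the center of its cube. For $z\in V$, let $\widehat\Phi_n(z)$ be $\Phi_n(z)$ computed from the resulting multiset. It is determined by $\mathcal D$.

If $\kappa_n(\gamma)>0$, then $\|\gamma^{\pm1}\|\le\alpha^n$. So the rounding moves each point of $\gamma(\Xi_t-z)$ by at most $\sqrt d\,\alpha^{-n}$. For large $n$, only points $y$ with $|\gamma(y-z)|\le r+1$ contribute to either version of $\varphi$, and all these points lie in $V^+$. Let $N(\omega)$ be the number of points of $\omega$ within distance $r+1$ of the origin. Since $f$ is Lipschitz,
$$
|\widehat\Phi_n(z)-\Phi_n(z)|\le e_n(z):=\sum_\gamma\kappa_n(\gamma)\min\bigl\{1,\,C\alpha^{-n}N(\gamma(\Xi-z))\bigr\}.
$$
By invariance of $\mathbb P$ and $\mathbb P_m$,
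$$
\mathbb E\,e_n(z)=O(\alpha^{-n}),\qquad \mathbb E_m\,e_n(0)=\mathbb E_m\min\{1,C\alpha^{-n}N(\Xi)\}\longrightarrow0. \tag{3.6}
$$

*Step 4. The contradiction.*

Consider the set
$$
W=\{z\in V:\ |\widehat\Phi_n(z)-\widehat\beta|>\eta\},
$$
which is determined by $\mathcal D$. Put $\tau=\max(\rho,1/\alpha)<1$. By (3.3), (3.6) and Markov's inequality,
$$
\mathbb E|W|=O(\tau^n|V|). \tag{3.7}
$$

On the other hand, $z\in V$ belongs to $W$ whenever $|\Phi_n(z)-\beta_n|>3\eta/2$ and $e_n(z)<\eta/4$. By (3.1), (3.4) and (3.6), these two conditions hold at $z=0$ with $\mathbb P_m$-probability at least $a-o(1)$. Apply (2.1) to the points of $\Xi^m$ that are not retained in the sample. They all belong to $\Pi$, so
$$
\mathbb E\,\Pi(W)\ge(1-t)\,\theta_m\,(a-o(1))\,|V|. \tag{3.8}
$$

Insert (3.5), (3.7) and (3.8) in Lemma 3.3 with $s=n\log(1/\tau)$. Dividing by $n|V|$ and letting $n\to\infty$, we obtain
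$$
(1-t)\,\theta_m\,a\,\log(1/\tau)\le K\,t .
$$
None of $\theta_m,a,\tau,K$ depends on $t$, so this is false for small $t$. ∎

*Completing the proof of Theorem 3.1.* After conditioning, we may assume that the densities are nonrandom.

Suppose that $\Lambda=\mathbb R^d$. For $m\in M_0$, the process $\Xi^m$ is contained in one of $\Sigma_1,\dots,\Sigma_k$. So Proposition 3.4 applies whenever $\theta_m>0$, and Mecke's theorem gives the result.

Suppose that $\Lambda=\mathbb Z^d$. Let $U$ be independent and uniform in $[0,1)^d$. The family
$$
\Sigma_1+U,\ \dots,\ \Sigma_n+U,\ \mathbb Z^d+U
$$
is invariant under $\Gamma\ltimes\mathbb R^d$, because $\Gamma$ and the translations preserve Haar measure on $\mathbb R^d/\mathbb Z^d$. Its first $k$ members are Poisson processes, and they a.s. avoid the last member. By the case already proved, the processes $\Xi^m+U$, $m\in M_0$, are independent Poisson processes of intensities $\theta_m$. They are jointly independent of $U$ and of the remaining $\Xi^m+U$. Translating back by $U$ finishes the proof. ∎

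## 4. Nonexistence of equivariant operations and factors

We now prove Theorem 1.2. Deducing properties of factors from self-joinings is a standard method; see [4], and [17] for the use of infinite relative products.

*Proof of (a).* The densities in Theorem 1.1 are invariant functions of $\Pi$, hence constant. So $\Sigma_0=\Sigma\setminus\Pi$ is independent of $\Pi$. It is also a function of $\Pi$, so it is nonrandom.

Given $\Pi$, the set $\Pi\cap\Sigma$ is obtained by keeping each point independently with some probability $p$. As it is a function of $\Pi$, we have $p\in\{0,1\}$. ∎

*Proof of (b).* Let $\mathcal A$ be a $G$-invariant sub-$\sigma$-algebra of $\sigma(\Pi)$. Let $\Pi^1,\Pi^2$ be two copies of $\Pi$ that are conditionally independent over the factor $\mathcal A$. Their joint law is $G$-invariant.

Write $p\lambda$ for the density of $\Pi^1\cap\Pi^2$. The random variable $p$ is independent of $\Pi^2$. By Theorem 3.1, given $p$ and $\Pi^2$, the process $\Pi^1$ is the union of an independent $p$-thinning of $\Pi^2$ and an independent Poisson process of intensity $(1-p)\lambda$.

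Let $Z(\Pi)=\Pi([0,1)^d)-\lambda$. It follows that $\mathbb E[Z(\Pi^1)\mid\Pi^2]=(\mathbb Ep)\,Z(\Pi^2)$. By the definition of the coupling, this says that
$$
\mathbb E[Z\mid\mathcal A]=(\mathbb Ep)\,Z .
$$
Conditional expectation is a projection, so $\mathbb Ep\in\{0,1\}$.

If $p=1$ a.s., then $\Pi^1=\Pi^2$, and $\mathcal A$ is the whole $\sigma$-algebra. If $p=0$ a.s., then $\Pi^1$ and $\Pi^2$ are independent, and $\mathcal A$ is trivial. ∎

*Proof of (c).* Two Poisson processes of positive intensities can be joined nontrivially by independent thinning. So a system with a Poisson factor is not disjoint from $\Pi$.

Conversely, take a joining of $\Pi$ with an ergodic system $Y$, and suppose that it is not the independent one. Given $Y$, let $\Pi^1,\Pi^2,\dots$ be independent, each with the conditional law of $\Pi$. Let $\theta$ be the collection of the densities of all their finite intersections. By Theorem 3.1, conditionally on $\theta$:

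- the law of the sequence $(\Pi^i)$ is invariant under all translations, and
- its restrictions to disjoint subsets of $\mathbb R^d$ are independent.

Let $\xi=\mathbb E[\Pi\mid Y]$, an equivariant random measure. Almost surely, every point of $\Pi^i\cap\Pi^j$ with $i\ne j$ is an atom of $\xi$.

If $\xi$ had no atoms, then $\Pi^1\cap\Pi^2$ would be empty, and Theorem 3.1 would make $\Pi^1$ and $\Pi^2$ independent. For every bounded $F$ we would have
$$
\mathbb E\bigl[\mathbb E[F(\Pi)\mid Y]^2\bigr]=\mathbb E\bigl[F(\Pi^1)F(\Pi^2)\bigr]=(\mathbb EF(\Pi))^2 ,
$$
so the joining would be independent.

Hence for some $\varepsilon>0$ the set $\Sigma=\{x:\xi(\{x\})>\varepsilon\}$ is nonempty with positive probability. It is a factor of $Y$ and has finite intensity. By the law of large numbers, a.s.
$$
\Sigma=\Bigl\{x:\ \limsup_{n}\tfrac1n\,\#\{i\le n:\ x\in\Pi^i\}>\varepsilon\Bigr\}.
$$
So, given $\theta$, $\Sigma$ is a simple stationary point process with independent restrictions to disjoint sets. Such a process is Poisson [15, Chapter 6]. Its intensity is the density of $\Sigma$, which is an invariant function of $Y$ and therefore a positive constant. Thus $\Sigma$ is a Poisson factor of $Y$. ∎

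## 5. Factor maps from Poisson suspensions

In this section we prove Theorem 1.3. We first recall the martingale representation of Poisson functionals; see [16] and [15, Chapter 18].

Give the points of $Y$ independent arrival times, uniform in $[0,1]$. Let $Y_s$ be the set of points that arrive by time $s$. A square integrable function of $Y$ has a chaos expansion $F=\mathbb EF+\sum_{k\ge1}I_k(f_k)$, with symmetric kernels $f_k\in L^2(\mu^{\otimes k})$. The càdlàg martingale $\mathbb E[F\mid Y_s]$ has no fixed discontinuities. When a point $y$ arrives at time $s$, it jumps by $h(s,y)$, where $h$ is predictable and linear in $F$, and
$$
\mathbb E\,h(s,y)^2=\sum_{k\ge1}k\cdot k!\,s^{k-1}\|f_k(y,\cdot)\|_2^2 . \tag{5.1}
$$
The integral of (5.1) over $s$ and $y$ is $\operatorname{Var}F$.

*Proof of Theorem 1.3.* Write $\Pi=\Phi(Y)$. For bounded Borel $A\subset\mathbb R^d$, let $M^A$, $h^A$ and $f_k^A$ be the martingale, the jump function and the kernels of $F=\Pi(A)$.

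*Step 1. If $A\cap B=\varnothing$, then $h^Ah^B=0$ almost everywhere.*

Let $Y^1,Y^2,\dots$ be independent copies of $Y$, with arrival times. For rational $s\in[0,1]$ put
$$
\Pi^{s,i}=\Phi\bigl(Y_s\cup(Y^i\setminus Y^i_s)\bigr).
$$
Each of these is a Poisson process. They are equivariant functions of the Poisson suspension of $X\times[0,1]\times\mathbb N$. That suspension is ergodic, because $X$ has no invariant set of finite positive measure. So all densities are constant, and by Theorem 3.1 the restrictions of the family $(\Pi^{s,i})$ to $A$ and to $B$ are independent.

Since $M^A_s=\lim_n\frac1n\sum_{i\le n}\Pi^{s,i}(A)$, the martingales $M^A$ and $M^B$ are independent. Independent càdlàg processes without fixed discontinuities a.s. have no common jump. The expected number of common jumps is the measure of $\{h^Ah^B\ne0\}$ with respect to $\mathbb P\otimes ds\otimes\mu$. This proves the claim.

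*Step 2. Each point of $X$ influences at most one location.*

Put
$$
q(y,A)=\int_0^1\mathbb E\min\{1,h^A(s,y)^2\}\,ds .
$$
By Step 1 and linearity, $q$ is additive in $A$. Moreover $q\le1$ and $\int q(y,A)\,d\mu(y)\le\lambda|A|$. Hence $A\mapsto q(\cdot,A)$ is countably additive on bounded sets as a map into $L^1(\mu)$. It is therefore represented by a kernel $q(y,dx)$ of total mass at most one. This kernel is equivariant, because $\Phi$ is.

The measure $\int q(y,dx)\,q(y,dx')\,d\mu(y)$ satisfies the hypotheses of Lemma 2.2(ii), so it is carried by the diagonal. Therefore
$$
q(y,\cdot)=w(y)\,\delta_{\chi(y)},
$$
where $\chi$ is an equivariant map from the invariant set $X_1=\{w>0\}$ to $\mathbb R^d$. The bound $\int_{\chi^{-1}A}w\,d\mu\le\lambda|A|$ shows that the fibers of $\chi$ are null.

*Step 3. Conclusion.*

By (5.1) and symmetry, $f_k^A$ vanishes a.e. outside $(\chi^{-1}A)^k$. The kernels are additive in $A$. Partitioning $A$ into smaller and smaller sets, we find that $f^A_k$ is carried by $\{\chi(y_1)=\dots=\chi(y_k)\}$. For $k\ge2$ this set is null. Thus
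$$
\Pi(A)=\lambda|A|+I_1(f\,1_{\chi^{-1}A})
$$
for a single function $f$ on $X_1$, which is invariant.

The Lévy measure of the right side is the image of $\mu|_{\chi^{-1}A}$ under $f$, with the origin removed. The Lévy measure of the left side is $\lambda|A|\delta_1$. So $f$ is the indicator of an invariant set $X_0$, with $\mu(X_0\cap\chi^{-1}A)=\lambda|A|$. It follows that $\Pi(A)=Y(X_0\cap\chi^{-1}A)$, as required.

If $\Phi$ is an isomorphism, these counts generate the $\sigma$-algebra of $Y$. Projecting onto the first chaos, we see that the indicators of the sets $X_0\cap\chi^{-1}A$ span $L^2(\mu)$. So $X_0$ is conull and $\chi$ is an isomorphism. ∎

## 6. The linear action of $\mathrm{SL}_d(\mathbb Z)$

*Proof of Theorem 1.4.* Almost surely, neither process meets the hyperplane $x_d=0$. Off this hyperplane we use the coordinates
$$
h=x_d,\qquad y=(x_1,\dots,x_{d-1})/x_d .
$$
Lebesgue measure becomes $|h|^{d-1}\,dy\,dh$. The subgroup of $\mathrm{SL}_d(\mathbb Z)$ which preserves $h$ acts on $y$ as $\mathrm{SL}_{d-1}(\mathbb Z)\ltimes\mathbb Z^{d-1}$. This group is admissible since $d\ge3$, and it acts ergodically on $\Pi$.

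For bounded Borel $B\subset\mathbb R$, let $\Pi_B$ and $\Sigma_B$ be the sets of $y$-coordinates of the points of $\Pi$ and $\Sigma$ with $h\in B$. Then $\Pi_B$ is a homogeneous Poisson process on $\mathbb R^{d-1}$, and $\Sigma_B$ has finite intensity.

Fix $B$, and let $B_1,\dots,B_k$ be a partition of $[-R,R]$. Apply Theorem 3.1 to $\Pi_{B_1},\dots,\Pi_{B_k},\Sigma_B$. The densities are constant, so we obtain:

(i) $\Sigma_B\setminus\Pi_{[-R,R]}$ is independent of $(\Pi_{B_i})_{i\le k}$;

(ii) given $(\Pi_{B_i})_{i\le k}$, each point of $\Pi_{B_i}$ lies in $\Sigma_B$ with a probability that depends only on $i$.

Refine the partitions and let $R\to\infty$, so that the $\sigma$-algebras generated by $(\Pi_{B_i})$ increase to $\sigma(\Pi)$.

By (i), the set $\Sigma_B\setminus\bigcup_R\Pi_{[-R,R]}$ is independent of $\Pi$, so it is nonrandom. It is empty because the intensity measure of $\Sigma$ is absolutely continuous. Thus every point of $\Sigma$ is a multiple of a point of $\Pi$.

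By (ii) and martingale convergence, whether $y(x)\in\Sigma_B$ for a point $x\in\Pi$ is a.s. determined by $h(x)$. Letting $B$ run over the rational intervals, we see that $C(x)=\{c:cx\in\Sigma\}$ is a.s. a nonrandom function of $x\in\Pi$. By equivariance this function is $\mathrm{SL}_d(\mathbb Z)$-invariant. It is constant, since $\mathrm{SL}_d(\mathbb Z)$ acts ergodically on $\mathbb R^d$. ∎

## 7. The role of strong irreducibility

Evans's theorem on thinnings needs only that $\Gamma$ be unbounded. Theorem 1.1 needs more, as the following multiplicative chaos construction shows.

**Proposition 7.1.** *Let $\Gamma$ be the group of all diagonal and antidiagonal $2\times2$ matrices of determinant $\pm1$, which is unbounded and irreducible. There is a $\Gamma\ltimes\mathbb R^2$-invariant coupling of a Poisson process $\Pi$ with a point process $\Sigma$ of finite intensity such that $\Pi\cap\Sigma=\varnothing$, but $\Pi$ and $\Sigma$ are not independent.*

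*Proof.* Take $\lambda=1$ and $D=\{y:|y_1y_2|\le1\}$, a $\Gamma$-invariant set. We claim that for $v_1v_2\ne0$,
$$
|D\cap(D+v)|\le C\Bigl(1+\log_+\frac1{|v_1v_2|}\Bigr). \tag{7.1}
$$
By invariance we may assume that $|v_1|=|v_2|=r$. If $y$ and $y-v$ lie in $D$, then one of $|y_2|$ and $|y_2-v_2|$ is at least $r/2$. So $y_1$ is within $2/r$ of $0$ or of $v_1$, and the same argument applies to $y_2$. Hence the intersection has area at most $64/r^2$. For $r\le1$ it lies in $D\cap[-3/r,3/r]^2$, which has area $4+8\log(3/r)$. This proves (7.1).

For $\varepsilon>0$ and bounded Borel $B$, put
$$
\xi_B(x)=(1+\varepsilon)^{\Pi((x+D)\cap B)}\,e^{-\varepsilon|(x+D)\cap B|}.
$$
This is a martingale of mean one as $B$ increases, and
$$
\mathbb E\,\xi_B(x)\xi_B(x')\le\exp\bigl(\varepsilon^2|D\cap(D+x-x')|\bigr).
$$
By (7.1), the right side is locally integrable if $\varepsilon$ is small. So the measures $\xi_B(x)\,dx$ converge, locally in $L^2$, to a random measure $\xi$. Its second moment measure is absolutely continuous, so $\xi$ has no atoms. It is characterized by $\mathbb E[\xi(A)\mid\Pi\cap B]=\int_A\xi_B(x)\,dx$ for all bounded $A$ and $B$, so it is an equivariant function of $\Pi$.

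Given $\Pi$, let $\Sigma$ be a Poisson process with intensity measure $\xi$. Then $\Pi\cap\Sigma=\varnothing$, and
$$
\operatorname{Cov}(\Sigma(A),\Pi(B))=\varepsilon\int_A|(x+D)\cap B|\,dx ,
$$
which is positive when $A=B$ is the unit square. ∎

In the plane, an unbounded irreducible group which is not strongly irreducible preserves a pair of lines, so it is conjugate to a subgroup of the group above. A bounded group is conjugate to a group of isometries, and then the thinning of [10] contradicts the conclusion of Theorem 1.1. Thus, for irreducible $\Gamma$ in the plane, that conclusion holds if and only if $\Gamma\ltimes\mathbb R^2$ is admissible.

We do not know whether Theorem 1.1 holds when $\Gamma$ is the diagonal subgroup of $\mathrm{SL}_3(\mathbb R)$, or whether Theorem 1.4 holds for $d=2$.
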